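\documentclass[a4paper,12pt]{article}
\title{Gaps of six times the average between consecutive zeros of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Si}{\operatorname{Si}}
\begin{document}
\maketitle
\textbf{Abstract.}
Assuming the Generalized Riemann Hypothesis, we prove that $Q^{2-o(1)}$ of the primitive Dirichlet $L$-functions of conductor at most $Q$ have two consecutive zeros whose distance is at least $6$ times the average spacing.

\section{Introduction}

Let $\chi$ be a primitive character of conductor $q$. Near a large height $T$, consecutive zeros of $L(s,\chi)$ are on average about $2\pi/\log(qT)$ apart. For the Riemann zeta-function, write $\mu$ and $\lambda$ for the lower and upper limits of the gaps, measured in this unit. The random matrix model, which goes back to Montgomery \cite{Mont}, predicts that $\mu=0$ and $\lambda=\infty$. It makes the same prediction when $q$ is allowed to grow.

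Using Wirtinger's inequality, Hall \cite{Hall} found gaps of $2.63$ times the average between critical zeros of $\zeta(s)$. Bredberg \cite{Br1} introduced an amplifier and reached $2.766$, and Bui and Milinovich \cite{BM} reached $3.18$. Under the Riemann Hypothesis, Bondarenko and Heap \cite{BH} and Durkan and Pearce-Crump \cite{DPC} have recently shown that $\mu\leqslant 1/2$. The latter authors also obtained $\lambda>3.638$, and the same bound for every fixed Dirichlet $L$-function satisfying the Riemann Hypothesis. When the character may vary, Bredberg \cite{Br2} obtained the constant $3.54$ for critical zeros unconditionally, from a sixth moment averaged over the family.

These are the largest constants we know of in the literature on Dirichlet $L$-functions. Here we show that the family contains considerably longer gaps. By GRH we mean the Riemann Hypothesis for all Dirichlet $L$-functions.

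\begin{theorem}[Main Theorem] \label{main}
Assume GRH. Fix $\epsilon>0$ and a sufficiently small $\eta>0$, and put $T=Q^{\eta}$. For all large $Q$ there are at least $Q^{2-\epsilon}$ primitive characters $\chi$, of conductor $q\leqslant Q$, such that $t\mapsto L(\frac12+it,\chi)$ is free of zeros on some subinterval of $[T,2T]$ of length $6\times\frac{2\pi}{\log q}$.
\end{theorem}

\begin{remark}
This falls short of the conjecture that the gaps are unbounded. The average over characters is essential to the proof, so we obtain no new bound for $\zeta(s)$ itself. A proof of GRH has been announced by Alp\"oge (see the account in \cite[Section 4]{Ann}). We have not checked it, and so we keep GRH as a hypothesis.
\end{remark}

We follow Mueller \cite{Mu} and Montgomery and Odlyzko \cite{MO} in looking for a non-negative weight under which a given interval contains, on average, less than one zero. As in \cite{DPC}, our weight is the square of a sum over fractions rather than over integers. We average it by switching to the complementary divisor, as in the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}. This allows sums of length almost $Q^{2}$, but it normally produces off-diagonal main terms (see \cite{BTB,CL}).

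The new feature is that our weight contains Vandermonde determinants, and these do two things. They remove the off-diagonal main terms altogether. They also turn the diagonal into a simple quadratic form on antisymmetric functions, which we can estimate by hand.

\section{Ingredients in the proof of Theorem \ref{main}} \label{ingredients}

We assume GRH from now on, and write $\LL=\log Q$. Every complex integration is understood to carry a factor $1/(2\pi i)$, and $\int_{(c)}$ means that each variable runs up the line with real part $c$. The number $\varepsilon>0$ is arbitrarily small and $E>0$ is arbitrarily large. Implied constants may depend on these and on the other fixed parameters and functions.

We shall use the standard consequence of GRH (see \cite[Section 5.7]{IK}) that, for any character $\psi$ modulo $r$,
\begin{equation} \label{lind}
L(z,\psi)^{\pm1}\ll \big(r(2+|\im z|)\big)^{\varepsilon}\qquad(\re z\geqslant \tfrac12+\varepsilon).
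\end{equation}
A neighbourhood of $z=1$ is excluded when $\psi$ is principal.

\subsection{Introducing the function $R(\chi,t)$}

\begin{definition}
Let $k\geqslant1$ and $0<\delta<1/2$. A non-zero smooth function $\Psi:\mathbb{R}^{k}\to\mathbb{R}$ is \emph{admissible} if it is antisymmetric and has compact support in
\[ \{x:\ 0<x_i\leqslant \tfrac12-\delta \text{ for all } i,\quad x_1+\dots+x_k\leqslant 1-\delta\}. \]
\end{definition}

Fix such a function. For $a,b\in\mathbb{C}^{k}$ put
\[ \widetilde\Psi(a)=\int_{\mathbb{R}^k}\Psi(x)e^{a\cdot x}\,dx,\qquad
\Delta(a)=\prod_{i<j}(a_i-a_j),\qquad \Theta(a,b)=\prod_{i,j}(a_i+b_j). \]
Integration by parts gives
\begin{equation} \label{decay}
\widetilde\Psi(a)\ll(1+|a|)^{-E}\max_{x\in\operatorname{supp}\Psi}e^{(\re a)\cdot x}.
\end{equation}

\begin{definition}
Let $G(a,b)=\widetilde\Psi(a)\widetilde\Psi(b)\Delta(a)\Delta(b)\Theta(a,b)$. For any character $\chi$, primitive or not, we set
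\begin{equation} \label{Rdef}
R(\chi,t):=\int_{(\LL)}G(a,b)\prod_{j=1}^{k}
L\Big(\frac12+it+\frac{a_j}{\LL},\chi\Big)L\Big(\frac12-it+\frac{b_j}{\LL},\bar\chi\Big)\,da\,db .
\end{equation}
\end{definition}

On expanding the $L$-functions and using Laplace inversion, we find that
\[ R(\chi,t)=\sum_{m,n\in\mathbb{N}^{k}}\Omega\Big(\frac{\log m}{\LL},\frac{\log n}{\LL}\Big)
\frac{\chi(m_1\cdots m_k)\,\bar\chi(n_1\cdots n_k)}{(m_1\cdots m_k)^{1/2+it}(n_1\cdots n_k)^{1/2-it}}. \]
Here the logarithms are taken componentwise, and
\[ \Omega(x,y)=\Delta(-\partial_x)\Delta(-\partial_y)\Theta(-\partial_x,-\partial_y)\,\Psi(x)\Psi(y). \]
Thus both products $m_1\cdots m_k$ and $n_1\cdots n_k$ are at most $Q^{1-\delta}$. Since $\Omega$ is real and $\Omega(x,y)=\Omega(y,x)$, the function $R$ is real-valued.

Moving the lines in (\ref{Rdef}) to real part $\varepsilon\LL$, we deduce from (\ref{lind}) and (\ref{decay}) that
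\begin{equation} \label{Rbound}
R(\chi,t)\ll Q^{O(\varepsilon)}\qquad(T\leqslant t\leqslant 2T)
\end{equation}
for every character to a modulus at most $Q$. When $\chi$ is principal we cross poles, but they lie at height at least $T$, so their residues are negligible by (\ref{decay}).

\subsection{The assumption to be contradicted}

Fix $\kappa>0$. Let $\mathcal{G}$ be the set of primitive characters $\chi$ of conductor at most $Q$ for which $L(\frac12+it,\chi)$ is free of zeros on some subinterval of $[T,2T]$ of length $2\pi\kappa/\LL$.

\medskip
\noindent\textbf{Main Assumption}: There is a fixed $\epsilon_1\in(0,1)$ such that $|\mathcal{G}|\leqslant Q^{2-\epsilon_1}$ for arbitrarily large values of $Q$.
\medskip

Whenever this assumption is in force, $Q$ tends to infinity through these values.

\subsection{The explicit formula and an application of it}

Fix an even Schwartz function $\nu\geqslant0$ of integral $1$ whose Fourier transform $\widehat\nu(y)=\int\nu(x)e^{-2\pi ixy}\,dx$ has compact support. Put
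\[ h=\nu*\mathbf{1}_{[-\kappa/2,\kappa/2]},\qquad f(y)=\widehat h(y)=\widehat\nu(y)\,\frac{\sin(\pi\kappa y)}{\pi y}, \]
and
\[ P(\chi,t):=\frac1{\LL}\sum_{n}\frac{\Lambda(n)\chi(n)}{n^{1/2+it}}f\Big(\frac{\log n}{\LL}\Big). \]

\begin{lemma} \label{explicit}
Let $\chi$ be a character modulo $d\leqslant Q$, induced by the primitive character $\chi^{*}$. Uniformly in $\chi$ and in $5T/4\leqslant t\leqslant 7T/4$,
\[ \kappa(1+\eta)-2\re P(\chi,t)\geqslant \mathbf{1}_{\chi^{*}\notin\mathcal{G}}-o(1). \]
\end{lemma}

\begin{proof}
Let $q$ be the conductor, and let $\gamma$ run over the ordinates of the non-trivial zeros of $L(s,\chi^{*})$. The explicit formula \cite[Theorem 5.12]{IK} and Stirling's formula give
\begin{equation} \label{ef}
\sum_{\gamma}h\Big(\frac{(\gamma-t)\LL}{2\pi}\Big)=\kappa\,\frac{\log (qT)}{\LL}-2\re P(\chi^{*},t)+O(\LL^{-1}).
\end{equation}
(For $q=1$ the polar terms are $\ll Q^{O(1)}T^{-E}$.) Replacing $\chi^{*}$ by $\chi$ changes $P$ by
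\[ \ll\LL^{-1}\sum_{p\mid d}\frac{\log p}{\sqrt p}\ll\LL^{-1/2}. \]

The left side of (\ref{ef}) equals $\int\nu(x)N(x)\,dx$, where $N(x)$ counts the ordinates in the closed interval of length $2\pi\kappa/\LL$ centred at $t+2\pi x/\LL$. This is always non-negative. If $\chi^{*}\notin\mathcal{G}$, then $N(x)\geqslant1$ for $|x|\leqslant T$, and the integral is at least $1-o(1)$.
\end{proof}

\subsection{Averaging over the family}

Fix a smooth function $V\geqslant0$ of integral $1$, supported in $[\frac12,1]$. Fix also a Schwartz function $\Phi\geqslant0$ of integral $1$, whose Fourier transform has support so small that
\[ K(r):=\int_{-\infty}^{\infty}\Phi\big(t-\tfrac32T\big)r^{-it}\,dt=r^{-3iT/2}\,\widehat\Phi\Big(\frac{\log r}{2\pi}\Big) \]
vanishes outside $[\frac12,2]$.

\begin{definition}
The mean of a function $W(\chi,t)$ is
\[ \langle W\rangle:=\sum_{d}\frac{V(d/Q)}{\varphi(d)}\sum_{\chi \bmod d}\ \int_{-\infty}^{\infty}W(\chi,t)\,\Phi\big(t-\tfrac32T\big)\,dt, \]
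where the inner sum includes the imprimitive characters.
\end{definition}

\begin{corollary} \label{cor}
Under the Main Assumption,
\begin{equation} \label{corineq}
2\re\langle R^{2}P\rangle\leqslant\big(\kappa(1+\eta)-1+o(1)\big)\langle R^{2}\rangle+o(Q).
\end{equation}
\end{corollary}

\begin{proof}
Multiply the inequality of Lemma \ref{explicit} by $R^{2}$ and take the mean. The values of $t$ outside $[5T/4,7T/4]$ contribute $O(1)$, because $R$ and $P$ are $\ll Q^{O(1)}$ and $\Phi$ decays rapidly.

It remains to bound the contribution of $\mathcal{G}$. A primitive character of conductor $q$ induces at most $Q/q$ of the characters in the mean. Hence (\ref{Rbound}) gives
\[ \langle R^{2}\mathbf{1}_{\chi^{*}\in\mathcal{G}}\rangle\ll 1+Q^{O(\varepsilon)}\sum_{\chi^{*}\in\mathcal{G}}\frac1q . \]
Splitting the last sum at $q=Q^{1-\epsilon_1/2}$ shows that it is at most $2Q^{1-\epsilon_1/2}$.
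\end{proof}

\section{From Corollary \ref{cor} to Theorem \ref{main}} \label{deduction}

\subsection{The values of our two means}

Let $e_1,\dots,e_k$ be the standard basis of $\mathbb{R}^{k}$, let $\|\cdot\|$ be the $L^{2}$-norm, and put
\begin{equation} \label{Ddef}
D(\Psi,f):=\frac1{\|\Psi\|^{2}}\sum_{j=1}^{k}\int_{\mathbb{R}}f(y)\int_{\mathbb{R}^{k}}\Psi(x)\Psi(x+ye_j)\,dx\,dy .
\end{equation}
The following result is proved in Section \ref{evaluation}.

\begin{theorem} \label{means}
Assume GRH. If $\Psi$ is admissible and $0<\eta\leqslant\delta/4$, then
\[ \langle R^{2}\rangle=\big(C+o(1)\big)Q\LL^{4k^{2}},\qquad
\langle R^{2}P\rangle=\big(C\,D(\Psi,f)+o(1)\big)Q\LL^{4k^{2}}. \]
Here $C=\mathfrak{a}\,(k!\,\|\Psi\|^{2})^{2}>0$ and, with $\tau_{2k}$ the $2k$-fold divisor function,
\[ \mathfrak{a}=\prod_p\Big(1-\frac1p\Big)^{4k^{2}}\Big\{1+\Big(1-\frac1p\Big)\sum_{j\geqslant1}\frac{\tau_{2k}(p^{j})^{2}}{p^{j}}\Big\}. \]
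\end{theorem}

\subsection{An inequality in terms of $\kappa$}

Inserting Theorem \ref{means} into (\ref{corineq}), we see that the Main Assumption is false whenever
\begin{equation} \label{criterion}
\kappa(1+\eta)-2D(\Psi,f)<1 .
\end{equation}

\begin{lemma} \label{numerical}
Let $f_0(y)=\sin(6\pi y)/(\pi y)$. For $k=3$ and some $\delta>0$ there is an admissible $\Psi$ with $D(\Psi,f_0)>5/2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Psi$ from Lemma \ref{numerical}, so that $6-2D(\Psi,f_0)<1$. Only $|y|\leqslant1/2$ contributes to (\ref{Ddef}). On this range we can make $f$ uniformly close to $f_0$, by taking $\kappa>6$ close to $6$ and concentrating $\nu$ near the origin by a dilation. Then (\ref{criterion}) holds for all sufficiently small $\eta$.

Consequently, for each fixed $\epsilon_1\in(0,1)$ we have $|\mathcal{G}|>Q^{2-\epsilon_1}$ for all large $Q$. At most $Q^{2-2\epsilon_1}$ characters have conductor $q\leqslant Q^{1-\epsilon_1}$. For the remaining ones, $\kappa/\LL\geqslant\kappa(1-\epsilon_1)/\log q$. It now suffices to choose $\epsilon_1<\epsilon$ with $\kappa(1-\epsilon_1)\geqslant6$.
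\end{proof}

\subsection{Choosing the function $\Psi$}

\begin{proof}[Proof of Lemma \ref{numerical}]
Substitute $x=v/2$. Let $S$ be the operator on $L^{2}[0,1]$ with kernel
\[ \frac{\sin(3\pi(v-v'))}{\pi(v-v')}. \]
It is positive semi-definite, because its kernel is the Fourier transform of an indicator function. Let $\mathbf{S}=S_1+S_2+S_3$ on $L^{2}([0,1]^{3})$, where $S_j$ acts in the $j$th variable. Then $D(\Psi,f_0)$ is the Rayleigh quotient of $\mathbf{S}$ at the function $v\mapsto\Psi(v/2)$.

This quotient is continuous on $L^{2}\setminus\{0\}$. By approximation, it is therefore enough to find a square-integrable antisymmetric function on $[0,1]^{3}$ which vanishes for $v_1+v_2+v_3>2$ and has quotient greater than $5/2$. We start from
\[ \Psi_0(v)=c_0\,\Delta(v)\prod_{i=1}^{3}v_i(1-v_i),\qquad \|\Psi_0\|=1, \]
and we let $\Psi_1$ be the restriction of $\Psi_0$ to $v_1+v_2+v_3\leqslant2$.

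\emph{The quotient at $\Psi_0$.}
Write $u=2v-1$. The polynomials $1-u^{2}$, $u(1-u^{2})$ and $(7u^{2}-1)(1-u^{2})$ are orthogonal on $[0,1]$, and we call their normalisations $p_0,p_1,p_2$. Then $\Psi_0=\pm6^{-1/2}\det(p_n(v_i))$, so that
\[ D_0:=(\mathbf{S}\Psi_0,\Psi_0)=\sum_{n=0}^{2}(Sp_n,p_n). \]
For $0\leqslant y\leqslant1$ the integrals $\int_0^{1-y}p_n(v)p_n(v+y)\,dv$ are, in turn,
\begin{gather*}
1-5y^{2}+5y^{3}-y^{5},\qquad 1-21y^{2}+35y^{3}-21y^{5}+6y^{7},\\
1-51y^{2}+135y^{3}-42y^{4}-111y^{5}+96y^{7}-28y^{9}.
\end{gather*}
Hence, with $\Si$ the sine integral and $s_j=\int_0^1y^{j}\sin(3\pi y)\,dy$,
\[ D_0=\frac2\pi\Big(3\Si(3\pi)-77s_1+175s_2-42s_3-133s_4+102s_6-28s_8\Big). \]
We have $s_0=\frac{2}{3\pi}$, $s_1=\frac1{3\pi}$ and $s_j=\frac1{3\pi}-\frac{j(j-1)}{9\pi^{2}}s_{j-2}$. Since $\Si(3\pi)=1.67476\ldots$, this gives
\begin{equation} \label{D0}
D_0=2.6291\ldots.
\end{equation}

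\emph{The distance from an eigenfunction.}
Write $\mathbf{S}\Psi_0=D_0\Psi_0+\Xi$, so that $\Xi\perp\Psi_0$. Let $\Pi$ be the orthogonal projection onto the span of $p_0,p_1,p_2$. Then $\Xi$ is the sum of the three determinants obtained from $\Psi_0$ by replacing one $p_n$ with $(1-\Pi)Sp_n$. These determinants are mutually orthogonal, so $\|\Xi\|$ equals the Hilbert--Schmidt norm of $(1-\Pi)S\Pi$. It follows that
\[ \|S\|_{\mathrm{HS}}^{2}\geqslant\|\Pi S\Pi\|_{\mathrm{HS}}^{2}+2\|\Xi\|^{2}\geqslant\tfrac13D_0^{2}+2\|\Xi\|^{2}. \]
On the other hand,
\begin{align*}
\|S\|_{\mathrm{HS}}^{2}&=2\int_0^1(1-y)\frac{\sin^{2}(3\pi y)}{\pi^{2}y^{2}}\,dy
=\frac6\pi\Si(6\pi)-\frac1{\pi^{2}}\int_0^{6\pi}\frac{1-\cos y}{y}\,dy\\
&=2.89923\ldots-0.35629\ldots<2.543 .
\end{align*}
Therefore
\begin{equation} \label{Xi}
\|\Xi\|<0.346 .
\end{equation}

\emph{The mass that is cut off.}
Let $\rho=1-\|\Psi_1\|^{2}$ and $w(v)=\Delta(v)^{2}\prod_i v_i^{2}(1-v_i)^{2}$. By the symmetry $v_i\mapsto1-v_i$, the number $\rho$ is the integral of $w$ over the simplex $v_i\geqslant 0$, $v_1+v_2+v_3\leqslant1$, divided by its integral over the cube. By Selberg's integral, the latter is $6/(30\cdot840\cdot17640)$.

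To evaluate the former, put $M_j=(j+2)!\,y^{j+3}-2(j+3)!\,y^{j+4}+(j+4)!\,y^{j+5}$. Then
\begin{multline*}
\int_{(0,\infty)^{3}}w(v)e^{-(v_1+v_2+v_3)/y}\,dv=6\det(M_{i+j})_{0\leqslant i,j\leqslant2}\\
=6\cdot576\,y^{15}\big(1-30y+360y^{2}-2160y^{3}+6840y^{4}-10800y^{5}+7200y^{6}\big).
\end{multline*}
The term in $y^{n}$ comes from the homogeneous part of $w$ of degree $n-3$. So the integral over the simplex is obtained by replacing each $y^{n}$ with $1/n!$, and
\begin{equation} \label{rho}
\rho=\frac{30\cdot840\cdot17640\cdot576\cdot2940480}{21!}=0.01473\ldots.
\end{equation}

\emph{Conclusion.}
We have $(\Psi_1,\Psi_0)=1-\rho$, and the component of $\Psi_1$ orthogonal to $\Psi_0$ has norm $\sqrt{\rho(1-\rho)}$. Thus
\[ (\mathbf{S}\Psi_0,\Psi_1)\geqslant D_0(1-\rho)-\|\Xi\|\sqrt{\rho(1-\rho)}>0. \]
The Cauchy--Schwarz inequality for the form $(\mathbf{S}\,\cdot\,,\cdot)$, together with (\ref{D0})--(\ref{rho}), now yields
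\[ \frac{(\mathbf{S}\Psi_1,\Psi_1)}{\|\Psi_1\|^{2}}\geqslant
\frac{\big(D_0\sqrt{1-\rho}-\|\Xi\|\sqrt{\rho}\,\big)^{2}}{D_0}>2.507 . \qedhere \]
\end{proof}

\begin{remark}
The following explains the choice of $R$, but is not used in any proof. In the random matrix model, the Jacobi--Trudi identity identifies the analogue of (\ref{Rdef}) with a combination of Schur functions (compare Bump and Gamburd \cite{BG}). The weight $R^{2}$ then expels $2k$ eigenvalues, and $2D(\Psi,f)$ measures how many of them are taken from our interval. We chose $\Psi$ to keep the calculation short, and we have not optimised the constant.
\end{remark}

\section{Evaluation of our means} \label{evaluation}

\subsection{Initial step}

We treat $\langle R^{2}P^{j}\rangle$ for $j=0$ and $j=1$ together. Insert (\ref{Rdef}) twice, with variables $a,b$ and $a',b'$. From now on $\alpha$ runs over the $2k$ components of $a$ and $a'$, and $\beta$ runs over those of $b$ and $b'$. With $\widetilde f(s)=\int f(y)e^{sy}\,dy$, Cauchy's formula gives
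\[ P(\chi,t)=\int_{(\LL)}\widetilde f(s)\oint_{|\omega|=1/2}
\fr{L(\frac12+it+s/\LL,\chi)}{L(\frac12+it+(s+\omega)/\LL,\chi)}\,\frac{d\omega}{\omega^{2}}\,ds . \]
Define multiplicative functions $A$ and $B$ by
\[ \sum_n\frac{A(n)}{n^{z}}=\frac{\zeta(z+s/\LL)}{\zeta(z+(s+\omega)/\LL)}\prod_\alpha\zeta\Big(z+\frac\alpha\LL\Big),
\qquad \sum_n\frac{B(n)}{n^{z}}=\prod_\beta\zeta\Big(z+\frac\beta\LL\Big). \]
For $j=1$, let $\II[\,\cdot\,]$ denote integration over all of these variables against
\[ G(a,b)\,G(a',b')\,\widetilde f(s)\,\omega^{-2}. \]
For $j=0$ we set $\omega=0$ and integrate against $G(a,b)G(a',b')$ only. In both cases
\[ R^{2}P^{j}=\sum_{m,n}\frac{c(m,n)\chi(m)\bar\chi(n)}{m^{1/2+it}n^{1/2-it}},\qquad c(m,n)=\II[A(m)B(n)]. \]
The last integral does not depend on the vertical lines used. We have $c(m,n)\ll Q^{\varepsilon}$, and $c(m,n)=0$ unless $m\leqslant Q^{O(1)}$ and
\[ n\leqslant X:=Q^{2-2\delta}. \]
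By the orthogonality of characters,
\begin{equation} \label{split}
\langle R^{2}P^{j}\rangle=\sum_dV\Big(\frac dQ\Big)\sum_{\substack{m\equiv n \bmod d\\ (mn,d)=1}}\frac{c(m,n)}{\sqrt{mn}}K\Big(\frac mn\Big)=\mathcal{D}+\mathcal{O},
\end{equation}
where $\mathcal{D}$ collects the terms with $m=n$. We shall show that $\mathcal{D}$ gives the main terms in Theorem \ref{means}, and that
\begin{equation} \label{goal}
\mathcal{O}\ll TQ^{1-\delta/2+O(\varepsilon)} .
\end{equation}
Since $T\leqslant Q^{\delta/4}$, this will prove the theorem.

\subsection{The diagonal terms}

We have $K(1)=1$ and $\sum_{(d,n)=1}V(d/Q)=Q\varphi(n)/n+O(n^{\varepsilon})$. Therefore
\[ \mathcal{D}=Q\,\II\Big[\sum_n\frac{A(n)B(n)\varphi(n)}{n^{2}}\Big]+O(Q^{O(\varepsilon)}), \]
where we take all the lines to have real part $1$. Comparing Euler factors, we see that the series equals
\[ \mathcal{A}\cdot\prod_{\alpha,\beta}\zeta\Big(1+\frac{\alpha+\beta}{\LL}\Big)
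\prod_\beta\frac{\zeta(1+(s+\beta)/\LL)}{\zeta(1+(s+\omega+\beta)/\LL)} . \]
Here $\mathcal{A}$ is an Euler product in the variables $\alpha/\LL$, $\beta/\LL$, $s/\LL$, $\omega/\LL$. It is holomorphic near the origin, where its value is $\mathfrak{a}$.

On our lines the series is $\ll\LL^{O(1)}$ and the weight in $\II$ decays rapidly. We may therefore restrict all variables to modulus at most $\LL^{1/2}$, use $\zeta(1+z)=z^{-1}(1+O(|z|))$, and then remove the restriction. This gives
\[ \frac{\mathcal{D}}{Q\LL^{4k^{2}}}=\mathfrak{a}\,\II\Big[\prod_{\alpha,\beta}\frac1{\alpha+\beta}\prod_\beta\frac{s+\omega+\beta}{s+\beta}\Big]+o(1). \]
For $j=0$ the second product equals $1$. For $j=1$ the integrations over $\omega$ and $s$ replace it by
\[ \int_{(1)}\widetilde f(s)\sum_\beta\frac{ds}{s+\beta}=\sum_\beta\int_0^\infty f(y)e^{-\beta y}\,dy . \]

Now
\[ \prod_{\alpha,\beta}(\alpha+\beta)=\Theta(a,b)\,\Theta(a',b')\,\Theta(a,b')\,\Theta(a',b), \]
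and the first two factors cancel against those in $G(a,b)G(a',b')$. So each term splits into an integral over $(a,b')$ and an integral over $(a',b)$. Cauchy's determinant identity states that
\[ \frac{\Delta(a)\Delta(b)}{\Theta(a,b)}=\det\Big(\frac1{a_i+b_l}\Big)_{i,l}=\det\Big(\int_0^\infty e^{-(a_i+b_l)x}\,dx\Big)_{i,l}. \]
Expand the determinant, apply Laplace inversion and use the antisymmetry of $\Psi$. For $y\geqslant0$ and $1\leqslant l\leqslant k$, this gives
\[ \int_{(1)}\widetilde\Psi(a)\widetilde\Psi(b)\frac{\Delta(a)\Delta(b)}{\Theta(a,b)}e^{-b_ly}\,da\,db
=k!\int_{\mathbb{R}^k}\Psi(x)\Psi(x+ye_l)\,dx . \]
Hence $\mathcal{D}/(Q\LL^{4k^{2}})$ tends to $C$ when $j=0$. When $j=1$ it tends to
\[ \mathfrak{a}\cdot k!\,\|\Psi\|^{2}\cdot2\,k!\sum_{l=1}^{k}\int_0^\infty f(y)\int_{\mathbb{R}^k}\Psi(x)\Psi(x+ye_l)\,dx\,dy=C\,D(\Psi,f), \]
because the integrand is even in $y$.

\subsection{Switching to the complementary divisor}

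In $\mathcal{O}$, replace $m$ and $n$ by $gm$ and $gn$, where $(m,n)=1$. The conditions on $d$ become $d\mid m-n$ and $(d,g)=1$. We put $\ell=|m-n|/d$, and we detect the second condition by summing $\mu(e)$ over $e\mid(d,g)$. Since $e\mid d$ means that $e\ell\mid m-n$, we obtain
\begin{equation} \label{switched}
\mathcal{O}=\sum_{g}\frac1g\sum_{e\mid g}\mu(e)\sum_{\ell}\sum_{\substack{(m,n)=1\\ m\equiv n \bmod e\ell}}
\frac{c(gm,gn)}{\sqrt{mn}}F\Big(\frac m\ell,\frac n\ell\Big),
\end{equation}
where
\[ F(x,y)=K(x/y)\,V(|x-y|/Q)\,U(y/Y),\qquad Y:=Q^{2-\delta}. \]
Here $U$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Inserting it changes nothing, as $X\leqslant Y$. The terms with $m=n$ vanish automatically. Also, $F$ is smooth and is supported where $Q/2\leqslant y\leqslant2Y$ and $y/2\leqslant x\leqslant2y$. In particular, only $g\leqslant X$ and $\ell\leqslant2X/Q$ contribute.

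\begin{lemma} \label{mellin}
Let $\widetilde F(u,v)=\iint F(x,y)x^{u-1}y^{v-1}\,dx\,dy$. Suppose that $|\re u|\leqslant 1$ and $|\re v|\leqslant1$, and put $\sigma=\re(u+v)$. Then
\begin{equation} \label{Fbound}
\widetilde F(u,v)\ll(1+|u+v|)^{-E}\sum_N QN^{\sigma-1}\Big(1+\frac{|u|Q}{TN}\Big)^{-E},
\end{equation}
where $N$ runs over the powers of $2$ with $Q\ll N\ll Y$. Moreover,
\begin{equation} \label{Fsmall}
\widetilde F(u,-u)\ll Q/Y\qquad(|\im u|\leqslant T).
\end{equation}
\end{lemma}

\begin{proof}
Substituting $x=ry$ gives
\[ \widetilde F(u,v)=\int K(r)r^{u-1}\int V\Big(\frac{y|r-1|}{Q}\Big)U\Big(\frac yY\Big)y^{u+v-1}\,dy\,dr . \]
Apply a smooth dyadic partition of unity in $y$. When $y\asymp N$ we have $|r-1|\asymp Q/N$, so the trivial bound for this piece is $QN^{\sigma-1}$. Leaving aside $r^{u-1}y^{u+v-1}$, each application of $y\,\partial_y$ to the integrand costs $O(1)$, and each application of $\partial_r$ costs $O(TN/Q)$. Integration by parts proves (\ref{Fbound}).

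When $v=-u$, the inner integral is bounded, and it equals $V_0=\int V(y)\,dy/y$ as soon as $|r-1|\geqslant Q/Y$. Thus
\[ \widetilde F(u,-u)=V_0\int K(r)r^{u-1}\,dr+O(Q/Y). \]
For $|\im u|\leqslant T$ the last integral is $\ll T^{-E}$, because of the factor $r^{-3iT/2}$ in $K$.
\end{proof}

It follows from (\ref{Fbound}) that, on vertical lines with $0\leqslant\sigma\leqslant1$,
\begin{equation} \label{FL1}
\iint|\widetilde F(u,v)|\,(1+|u+v|)\,(2+|u|+|v|)^{O(\varepsilon)}\,|du|\,|dv|\ll TY^{\sigma}Q^{O(\varepsilon)}.
\end{equation}

The conditions in (\ref{switched}) force $(mn,e\ell)=1$. We may therefore replace the congruence by
\[ \frac{1}{\varphi(e\ell)}\sum_{\psi\bmod e\ell}\psi(m)\bar\psi(n). \]

\subsection{The non-principal characters}

Fix $g$, $e$, $\ell$ and a non-principal $\psi$. By Mellin inversion, the sum over $m$ and $n$ is
\[ \int_{(\varepsilon)}\widetilde F(u,v)\,\ell^{u+v}\,
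\II\Big[\sum_{(m,n)=1}\frac{A(gm)B(gn)\psi(m)\bar\psi(n)}{m^{1/2+u}n^{1/2+v}}\Big]\,du\,dv , \]
where the lines in $\II$ have real part $\LL$. The series factors as
\[ \frac{L(\frac12+u+\frac s\LL,\psi)}{L(\frac12+u+\frac{s+\omega}\LL,\psi)}
\prod_\alpha L\Big(\frac12+u+\frac\alpha\LL,\psi\Big)\prod_\beta L\Big(\frac12+v+\frac\beta\LL,\bar\psi\Big) \]
times an Euler product. As long as $\alpha$, $\beta$ and $s$ have real parts at least $1$, the factors of this product are $1+O(p^{-1-2\varepsilon})$ for $p\nmid g$, and are $\ll(i+1)^{O(1)}$ for $p^{i}\,\|\,g$. The product is therefore holomorphic and $\ll g^{\varepsilon}$ in that region.

By GRH we can move the lines in $\II$ to real part $1$ without meeting a pole. Then (\ref{lind}) and (\ref{FL1}) show that the sum over $m$ and $n$ is $\ll TQ^{O(\varepsilon)}$. Summing over $\psi$, $\ell$, $e$ and $g$, we conclude that the non-principal characters contribute
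\[ \ll T(X/Q)Q^{O(\varepsilon)}=TQ^{1-2\delta+O(\varepsilon)} \]
to $\mathcal{O}$, in agreement with (\ref{goal}).

\subsection{The principal characters}

These contribute $\mathcal{O}_0=\iint\widetilde F(u,v)\,\II[\mathcal{Z}]\,du\,dv$, where
\[ \mathcal{Z}=\sum_g\sum_{e\mid g}\sum_\ell\sum_{\substack{(m,n)=1\\ (mn,e\ell)=1}}
\frac{\mu(e)\,\ell^{u+v}A(gm)B(gn)}{g\,\varphi(e\ell)\,m^{1/2+u}n^{1/2+v}} . \]
Throughout this subsection we keep
\[ \re u=\tfrac12+\varepsilon,\qquad \re\alpha=\re s=1 . \]
Initially we take $\re v=-\frac12-2\varepsilon$ and $\re\beta=(1+3\varepsilon)\LL$, so that $\mathcal{Z}$ converges absolutely.

Write $\xi=p^{u+v-1}$. Summing first over the powers of $p$ in $e$ and $\ell$, we find that $\mathcal{Z}=\zeta(1-u-v)\prod_p\mathcal{Z}_p$, with
\begin{align*}
\mathcal{Z}_p&=1+\frac{\xi}{p-1}+\Big(1+\frac{\xi-1}{p-1}\Big)\sum_{i\geqslant1}\frac{A(p^{i})B(p^{i})}{p^{i}}\\
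&\quad+(1-\xi)\sum_{i\geqslant0}\sum_{l\geqslant1}\frac1{p^{i}}
\Big(\frac{A(p^{i+l})B(p^{i})}{p^{l(1/2+u)}}+\frac{A(p^{i})B(p^{i+l})}{p^{l(1/2+v)}}\Big).
\end{align*}
Consider the region in which
\[ \re v\leqslant0,\qquad \re\beta\geqslant2\varepsilon\LL\quad\text{and}\quad\re(v+\beta/\LL)\geqslant\varepsilon\quad\text{for every }\beta . \]
There we have $\mathcal{Z}_p=1+B(p)p^{-1/2-v}+O(p^{-1-\varepsilon})$. In particular, note that
\[ \xi B(p)p^{-1/2-v}=B(p)p^{u-3/2}\ll p^{-1-\varepsilon}. \]
Hence
\begin{equation} \label{Zfact}
\mathcal{Z}=\zeta(1-u-v)\prod_\beta\zeta\Big(\frac12+v+\frac\beta\LL\Big)\cdot H ,
\end{equation}
where $H$ is holomorphic and bounded in this region. All the contour shifts below take place inside it.

Move the $v$-line to $\re v=0$. We cross only the simple pole at $v=-u$. Let $\mathcal{O}_1$ be the contribution of this pole, and let $\mathcal{O}_2$ be the integral over the new line.

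\medskip
\emph{The term $\mathcal{O}_1$.} Up to sign, this is
\[ \int_{(1/2+\varepsilon)}\widetilde F(u,-u)\,\II\Big[H\prod_\beta\zeta\Big(\frac12-u+\frac\beta\LL\Big)\Big]\,du . \]
By (\ref{decay}), the inner integral is $\ll XQ^{O(\varepsilon)}$. So (\ref{Fsmall}) shows that the range $|\im u|\leqslant T$ contributes
\[ \ll T(Q/Y)XQ^{O(\varepsilon)}=TQ^{1-\delta+O(\varepsilon)}. \]

When $|\im u|>T$, we move each $\beta$-line to real part $(\frac12+2\varepsilon)\LL$. The poles at $\beta=(\frac12+u)\LL$ contribute $\ll Q^{O(1)}|u|^{-E}$ by (\ref{decay}), which is negligible. On the new lines the inner integral is $\ll X^{1/2}(Q|u|)^{O(\varepsilon)}$, by (\ref{lind}) and (\ref{decay}). By (\ref{Fbound}) with $\sigma=0$, this range also contributes $\ll TQ^{1-\delta+O(\varepsilon)}$.

\medskip
\emph{The term $\mathcal{O}_2$.} This is where off-diagonal main terms would normally arise. For fixed $u$ and $v$, move the $\beta$-lines one at a time to real part $2\varepsilon\LL$. By (\ref{Zfact}), each $\beta$ meets at most a simple pole, at the point
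\[ \beta_0=\big(\tfrac12-v\big)\LL , \]
which is the same for all of them.

The weight in $\II$ contains the factor $\Delta(b)\Delta(b')$. Once we have taken the residue at $b_i=\beta_0$, the factor $b_l-b_i$ cancels the pole in every other component $b_l$ of $b$. The same is true of $b'$. Thus, in each of the resulting terms, at most one component of $b$ and at most one component of $b'$ equals $\beta_0$. All other components have real part $2\varepsilon\LL$.

We have $\zeta(1-u-v)\ll1+|u+v|$ and $\sigma=\frac12+\varepsilon$. By (\ref{lind}), (\ref{decay}) and (\ref{FL1}), the term with no residue is
\[ \ll TY^{1/2}Q^{O(\varepsilon)}=TQ^{1-\delta/2+O(\varepsilon)} . \]

Suppose instead that exactly one component of $b$ equals $\beta_0$. Each coordinate is at most $\frac12-\delta$ on the support of $\Psi$, and $\re\beta_0=\LL/2$. So (\ref{decay}) gives
\[ \widetilde\Psi(b)\ll Q^{1/4-\delta/2+O(\varepsilon)}(1+|b|)^{-E}, \]
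and similarly for $b'$. The terms with one or two residues therefore contribute
\[ \ll Q^{1/2-\delta+O(\varepsilon)}(1+|v|)^{-E}(1+|u+v|) \]
to $\II[\mathcal{Z}]$. By (\ref{Fbound}) we have $\widetilde F(u,v)\ll Q^{1/2+\varepsilon}(1+|u+v|)^{-E}$, so their contribution to $\mathcal{O}_2$ is $\ll Q^{1-\delta+O(\varepsilon)}$.

\medskip
This establishes (\ref{goal}). The proof of Theorem \ref{means}, and with it that of Theorem \ref{main}, is complete. \qed

\begin{thebibliography}{99}

\bibitem{BTB} S. Baluyot and C. L. Turnage-Butterbaugh, \emph{Twisted $2k$th moments of primitive Dirichlet $L$-functions: beyond the diagonal}, arXiv preprint (2022).

\bibitem{BH} A. Bondarenko and W. Heap, \emph{Half-sized gaps between zeros of the Riemann zeta function}, arXiv:2610.26038.

\bibitem{Br1} J. Bredberg, \emph{Large gaps between consecutive zeros, on the critical line, of the Riemann zeta-function}, arXiv preprint (2011).

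\bibitem{Br2} J. Bredberg, \emph{On large gaps between consecutive zeros, on the critical line, of some Dirichlet $L$-function}, arXiv preprint (2010).

\bibitem{BM} H. M. Bui and M. B. Milinovich, \emph{Gaps between zeros of the Riemann zeta-function}, Quart. J. Math. \textbf{69} (2018), 403--423.

\bibitem{BG} D. Bump and A. Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006), 227--274.

\bibitem{CL} V. Chandee and Y. Lee, \emph{$n$-level density of the low-lying zeros of primitive Dirichlet $L$-functions}, Adv. Math. \textbf{369} (2020).

\bibitem{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem{Ann} \emph{Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions}, arXiv:2612.41354.

\bibitem{DPC} B. Durkan and A. Pearce-Crump, \emph{Small and large gaps between zeros of Dirichlet $L$-functions}, arXiv:2610.28527.

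\bibitem{Hall} R. R. Hall, \emph{A new unconditional result about large spaces between zeta zeros}, Mathematika \textbf{52} (2005), 101--113.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Mont} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \emph{Gaps between zeros of the zeta function}, in: Topics in Classical Number Theory, Colloq. Math. Soc. J\'anos Bolyai \textbf{34}, North-Holland, 1984, 1079--1106.

\bibitem{Mu} J. Mueller, \emph{On the difference between consecutive zeros of the Riemann zeta function}, J. Number Theory \textbf{14} (1982), 327--331.

\end{thebibliography}
\end{document}
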